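\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Smallest actions of automorphism groups of free groups]{On the smallest
actions of automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $n \geq 5$, the least index of a proper subgroup of $\SAut(F_n)$ is
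$2^n-1$, and the least degree of a non-trivial unitary representation is
$2^n-2$. Both values are attained only through the quotient $\SL_n(2)$. This
solves a problem left open by Baumeister, Kielak and Pierro. Moreover, every
action on at most $4^{n-2}$ points factors through $\Z^n \rtimes \SL_n(\Z)$,
and for large~$n$ every irreducible complex representation of degree at most
$1.45^n$ comes from a rational representation of $\SL_n(\C)$.
\end{abstract}

\maketitle

\section{Introduction} \label{Introduction}

Let $F_n$ be the free group of rank~$n$, and let $\Gamma_n = \SAut(F_n)$ be the
group of its automorphisms which have determinant~$1$ on the abelianization.
Much of the work on this group is guided by the comparison with its quotient
$\SL_n(\Z)$; see~\cite{BV}. A basic task in this programme is to find the
smallest objects on which $\Gamma_n$ can act. Baumeister, Kielak and
Pierro~\cite{BKP} proved that $\SL_n(2)$ is the smallest non-trivial quotient
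of~$\Gamma_n$ for $n \geq 3$. They also gave a lower bound for the number of
points of a non-trivial action. Their bound is exponential in~$n$, but its
growth rate is smaller than that of the degree $2^n-1$ of the action on the
non-zero vectors of~$\F_2^n$. They left open the problem of finding the smallest
set on which $\Gamma_n$, or its image $\SOut(F_n)$ in $\Out(F_n)$, acts
non-trivially. For mapping class groups this problem had been solved by Berrick,
Gebhardt and Paris~\cite{BGP}.

For linear representations the gap is wider. Potapchik and Rapinchuk~\cite{PR}
described the complex representations of $\Aut(F_n)$ of degree at most $2n-2$.
Kielak~\cite{Ki} showed that those of $\Out(F_n)$ of degree less than
$\binom{n+1}{2}$ factor through $\GL_n(\Z)$, if $n \geq 6$. In contrast, the
representations of Grunewald and Lubotzky~\cite{GL}, which are of a different
nature, have degrees exponential in~$n$.

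Here we solve the first problem and reduce the second gap to the value of the
base of an exponential function. Let $n \geq 5$. A non-trivial transitive action
of~$\Gamma_n$ has at least $2^n-1$ points, and equality holds only for the
actions on the points and on the hyperplanes of the projective space
of~$\F_2^n$. Every action on at most $4^{n-2}$ points factors through
$\Z^n \rtimes \SL_n(\Z)$ (Theorem~\ref{Actions}). These facts follow from
corresponding statements on unitary representations (Theorem~\ref{Unitary}).
Finally, below an explicit bound which exceeds $1.45^n$ for large~$n$, all
irreducible complex representations of~$\Gamma_n$ come from $\SL_n(\C)$
(Theorem~\ref{Linear}). We do not claim that this last bound is optimal.

Hiss~\cite{Hi} proves the maximality of certain
subgroups of finite classical groups by means of representations of least
degree. One feature of his argument carries over. The least degree is smaller
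than the least index, so a question on subgroups can be traded for one on
modules. Also, as in his setting, a module of very small degree has no room for a tensor
decomposition or for a system of imprimitivity. We apply this principle to
restrictions to products of free subgroups of~$\Gamma_n$. Three further ideas are
borrowed. A diagonal subgroup is compared with a direct factor as in the work of
Formanek and Procesi~\cite{FP}. Orbits of linear characters are counted as by
Landazuri and Seitz~\cite{LS}. Commutators are confined to free factors of small
rank as by Church, Ershov and Putman~\cite{CEP}. For $\SL_n(\Z)$ itself, an
effective form of superrigidity based on minimal degrees is due to
Harman~\cite{Ha}.

\section{Minimal degrees} \label{MinDeg}

All modules are finite-dimensional over~$\C$. A module is \emph{linear} if it
has dimension~$1$. A group acts \emph{unipotently} if all composition factors
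are trivial. The following is a variant of the invariants used in~\cite{Hi}.

\begin{dfn} \label{Degrees}
Let $G$ be a group with a proper subgroup of finite index.

(a) We write $P(G)$ for the least index of a proper subgroup of~$G$.

(b) We write $R_0(G)$ for the least degree of a non-trivial unitary
representation of~$G$.
\end{dfn}

\begin{rem} \label{Properties}
Let $V$ be a $G$-module.

(a) We have $R_0(G) < P(G)$.

(b) Let $N \leq G$. The normalizer of~$N$ permutes the isomorphism types of the
composition factors of the $N$-module~$V$. Thus none of these types has more
than $\dim V$ conjugates.

(c) Let $N_1, \ldots, N_k \leq G$ commute pairwise. Then every composition
factor of~$V$ as a module for $N_1 \times \cdots \times N_k$ has the form
$Y_1 \otimes \cdots \otimes Y_k$, with $Y_i$ an irreducible $N_i$-module.
\end{rem}

Parts (b) and~(c) are standard. For~(a), let $G$ act transitively on $d > 1$
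points and take the \emph{deleted permutation module}, which consists of the
vectors with coordinate sum~$0$. It is unitary of dimension $d-1$, and it has
the same kernel as the action.

\begin{lem} \label{Orbits}
Let $h \geq 2$, and let $\chi \colon \Z^h \to \C^\times$ be a non-trivial
homomorphism. Then the $\SL_h(\Z)$-orbit of~$\chi$ has at least $2^h-1$
elements. If $\chi^2 \neq 1$, it has at least $3^h-1$ elements.
\end{lem}
\begin{proof}
If the image of~$\chi$ is infinite, some basis vector is mapped to an element of
infinite order, and the powers of an elementary matrix produce an infinite
orbit. Otherwise the image is cyclic of some order $d > 1$. As $\SL_h(\Z)$ is
transitive on the epimorphisms $\Z^h \to \Z/d\Z$, the orbit has length
$\prod (p^{ah} - p^{(a-1)h})$, where $d = \prod p^a$ is the prime factorization.
This is $2^h-1$ if $d = 2$. If $d > 2$, then $d$ is divisible by~$4$ or by an odd
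prime, and one of the factors is at least $3^h-1$.
\end{proof}

We need two published results. For $n \geq 3$, the kernel of
$\SL_n(\Z) \to \SL_n(2)$ is the normal closure of the square of an elementary
matrix~\cite{Me}. For $n \geq 5$, the group $\SL_n(2)$ has exactly one
non-trivial irreducible module of dimension at most $2^n-2$, namely the deleted
permutation module on the non-zero vectors of~$\F_2^n$; see~\cite{TZ}.

\begin{lem} \label{SLZ}
Let $n \geq 4$. Every unitary representation of $\SL_n(\Z)$ of degree at most
$2^n-2$ factors through $\SL_n(2)$.
\end{lem}
\begin{proof}
The elementary matrices with their off-diagonal entry in the first row generate
a subgroup $N \cong \Z^{n-1}$, which is normalized by $\SL_{n-1}(\Z)$. The
restriction to~$N$ is a direct sum of linear modules. Since
$3^{n-1}-1 > 2^n-2$, Remark~\ref{Properties}(b) and Lemma~\ref{Orbits} show that
the square of each of their characters is trivial. So the squares of these
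elementary matrices act trivially.
\end{proof}

\section{The main result} \label{Main}

Let $n \geq 3$, and fix a basis $x_1, \ldots, x_n$ of~$F_n$. Automorphisms are
composed as maps. For $A \subseteq \{1, \ldots, n\}$, let $F_A$ be the free
factor generated by the $x_a$ with $a \in A$. We view
$\Gamma_A := \SAut(F_A)$ as a subgroup of~$\Gamma_n$ which fixes the other basis
elements. The kernel of $\Gamma_A \to \SL_{|A|}(\Z)$ is denoted by $\IA_A$, and
by $\IA_n$ if $|A| = n$.

If $w$ is a word not involving~$x_i$, define automorphisms
$$\rho_i(w) \colon x_i \mapsto x_i w, \qquad
\lambda_i(w) \colon x_i \mapsto w^{-1} x_i,$$
both fixing the other basis elements. The maps $\rho_i$ and $\lambda_i$ are
homomorphisms with commuting images. They are interchanged by conjugation with
the automorphism $\varepsilon_i$ which inverts~$x_i$. If $\varphi$ fixes $x_i$
and preserves the subgroup generated by the other basis elements, then
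\begin{equation} \label{Conj}
\varphi \rho_i(w) \varphi^{-1} = \rho_i(\varphi(w)), \qquad
\varphi \lambda_i(w) \varphi^{-1} = \lambda_i(\varphi(w)).
\end{equation}
If $i \neq j$ and $w$ involves neither $x_i$ nor~$x_j$, evaluation on the basis
gives
\begin{equation} \label{Shear}
\rho_j(x_i)^{-1} \rho_i(w) \rho_j(x_i) = \rho_i(w) \rho_j(w).
\end{equation}

The \emph{transvections} $\rho_i(x_j)$ and $\lambda_i(x_j)$ generate~$\Gamma_n$;
see~\cite{Ge}. They are conjugate in~$\Gamma_n$ under signed permutations of the
basis. By a theorem of Magnus~\cite{Ma}, the group $\IA_n$ is generated by the
elements
$$K_{ij} := \rho_i(x_j) \lambda_i(x_j), \qquad M_{ijk} := \rho_i([x_j,x_k]),$$
where $i$, $j$, $k$ are distinct.

We recall a well-known homomorphism to an affine group. For
$\varphi \in \Gamma_n$, form the matrix of Fox derivatives
$\partial \varphi(x_i)/\partial x_j$ and map it to the group ring of the
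abelianization~$\Z^n$; see \cite[Chapter~3]{Bi}. By the chain rule this matrix is
invertible, so its determinant is, up to sign, an element $c(\varphi)$
of~$\Z^n$. The chain rule also shows that
$$\pi \colon \Gamma_n \to \Z^n \rtimes \SL_n(\Z), \qquad
\varphi \mapsto (c(\varphi), \bar{\varphi}),$$
is a homomorphism, where $\bar{\varphi}$ is the map induced on~$\Z^n$. In
additive notation, $c(\rho_i(w)) = 0$, and $-c(\lambda_i(w))$ is the image
of~$w$ in~$\Z^n$. Hence $\pi(M_{ijk}) = 1$ and $\pi(K_{ij}) = (-e_j,1)$, where
$e_j$ is the image of~$x_j$. In particular, $\pi$ is surjective.

\begin{lem} \label{Kernel}
The kernel of~$\pi$ is the normal closure of the elements~$M_{ijk}$.
\end{lem}
\begin{proof}
Let $N$ be this normal closure. Then $N \leq \ker \pi \leq \IA_n$. We compute
modulo~$N$. The image of~$\rho_i$ is abelian, and so is the image of~$\lambda_i$,
which is conjugate to it under $\varepsilon_i \varepsilon_j$. Hence the group
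$U_i$ generated by these two images is abelian.

Let $i$, $j$, $k$ be distinct. Then $K_{ij} \in U_i$ commutes with
$\rho_i(x_k)$ and $\lambda_i(x_k)$. By~\eqref{Conj} it conjugates $\rho_k(x_i)$
to $\rho_k(x_j^{-1} x_i x_j)$, which equals $\rho_k(x_i)$ modulo~$N$. In the same
way it commutes with $\lambda_k(x_i)$. These four transvections generate a group
containing the automorphism $x_i \mapsto x_k$, $x_k \mapsto x_i^{-1}$, and this
automorphism conjugates $K_{ij}$ to~$K_{kj}$. Thus the coset $K_{ij}N$ depends
only on~$j$. Call it~$\kappa_j$.

Any two of the $\kappa_j$ lie in a common~$U_i$, as $n \geq 3$. By the theorem of
Magnus, $\IA_n/N$ is therefore an abelian group generated by
$\kappa_1, \ldots, \kappa_n$. Since $\pi$ maps these elements to a basis
of~$\Z^n$, it is injective on $\IA_n/N$.
\end{proof}

The next lemma is the central step. It says that one non-linear composition
factor forces a long tensor decomposition.

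\begin{lem} \label{Tensor}
Let $\{1, \ldots, n\}$ be the disjoint union of non-empty sets $A$ and~$B$, and
let $V$ be a $\Gamma_n$-module with $\dim V < 4^{|B|}$. Then, for every
$j \in B$, all composition factors of the $\rho_j(F_A)$-module~$V$ are linear.
\end{lem}
\begin{proof}
The $2|B|$ groups $\rho_j(F_A)$ and $\lambda_j(F_A)$ with $j \in B$ commute
pairwise. Let $Q$ be their product. By Remark~\ref{Properties}(c), a composition
factor of the $Q$-module~$V$ has the form
$$W = \bigotimes_{j \in B} (Y_j \otimes Y_j'),$$
where $Y_j$ and $Y_j'$ are irreducible modules for $\rho_j(F_A)$ and
$\lambda_j(F_A)$, respectively. Choose $W$ such that
$S := \{ j \in B \mid \dim Y_j > 1 \}$ is as large as possible. Suppose that the
lemma fails, so that $S$ is not empty.

We claim that $S = B$. Otherwise, take $i \in S$ and $j \in B \setminus S$, and
put
$$Q_0 := \prod_{l \in S \setminus \{i\}} \rho_l(F_A), \qquad
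Y := \bigotimes_{l \in S \setminus \{i\}} Y_l.$$
For a subgroup $E$ of the centralizer of~$Q_0$, let $\mu(E)$ be the sum of the
dimensions of those composition factors of the $(Q_0 \times E)$-module~$V$ which
have the form $Y \otimes Z$ with $\dim Z > 1$. Factors are counted with their
multiplicities. This number does not change if $E$ is conjugated by an element
centralizing~$Q_0$. Consider
$$E_i := \rho_i(F_A), \quad E_j := \rho_j(F_A), \quad
D := \{ \rho_i(w) \rho_j(w) \mid w \in F_A \}.$$
The transvections $\rho_j(x_i)$ and $\rho_i(x_j)$ centralize~$Q_0$.
By~\eqref{Shear}, they conjugate $E_i$ and $E_j$, respectively, to~$D$. Thus
$$\mu(D) = \mu(E_j) = \mu(E_i) > 0.$$
Now let $Y \otimes Z_i \otimes Z_j$ be a composition factor of~$V$ for
$Q_0 \times E_i \times E_j$. By the choice of~$W$, at least one of $Z_i$
and~$Z_j$ is linear. So $Z_i \otimes Z_j$ is irreducible for~$D$, and it is
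non-linear precisely when exactly one of its two factors is non-linear. It
follows that $\mu(D) = \mu(E_i) + \mu(E_j)$. This contradiction proves the
claim.

Put $B_0 := \{ j \in B \mid \dim Y_j' = 1 \}$. Then
$\dim W \geq 2^{2|B|-|B_0|}$. Fix $a \in A$. For $T \subseteq B_0$, the element
$\varepsilon_a^{|T|} \prod_{j \in T} \varepsilon_j$ lies in~$\Gamma_n$ and
normalizes~$Q$. It interchanges $\rho_j(F_A)$ and $\lambda_j(F_A)$ for $j \in T$,
and it normalizes the remaining factors of~$Q$. The corresponding $2^{|B_0|}$
conjugates of~$W$ are composition factors of~$V$. They are pairwise
non-isomorphic, as their linear tensor factors are in different positions. Hence
$\dim V \geq 4^{|B|}$, contrary to our assumption.
\end{proof}

\begin{thm} \label{Unitary}
Let $n \geq 5$, and let $V$ be a non-trivial unitary $\Gamma_n$-module of
dimension~$d$. Then exactly one of the following cases occurs.

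{\rm (a)} We have $d = 2^n-2$, the group $\Gamma_n$ acts through $\SL_n(2)$, and
$V$ is the deleted permutation module on the non-zero vectors of~$\F_2^n$.

{\rm (b)} We have $2^n-1 \leq d < 4^{n-2}$, and $\Gamma_n$ acts through~$\pi$.

{\rm (c)} We have $d \geq 4^{n-2}$.
\end{thm}
\begin{proof}
Suppose that $d < 4^{n-2}$, and let $i$, $j$, $k$ be distinct. The restriction of
a unitary module to any subgroup is semisimple. So Lemma~\ref{Tensor}, applied
with $A = \{j,k\}$, shows that $\rho_i(F_A)$ acts as an abelian group. Hence
$M_{ijk}$ acts trivially. By Lemma~\ref{Kernel}, $V$ is a module for
$\Z^n \rtimes \SL_n(\Z)$.

If $d \geq 2^n-1$, we are in case~(b). Otherwise Remark~\ref{Properties}(b) and
Lemma~\ref{Orbits} show that the normal subgroup $\Z^n$ acts trivially. By
Lemma~\ref{SLZ}, $V$ is then a non-trivial module for $\SL_n(2)$ of dimension at
most $2^n-2$. The result of~\cite{TZ} quoted above gives case~(a).
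\end{proof}

The solution of the problem from~\cite{BKP} follows.

\begin{thm} \label{Actions}
Let $n \geq 5$, and let $\Gamma_n$ act transitively on a set of $d$ points, where
$1 < d < \infty$. Then exactly one of the following cases occurs.

{\rm (a)} We have $d = 2^n-1$, and the action is equivalent to the action on the
non-zero vectors or on the hyperplanes of~$\F_2^n$.

{\rm (b)} We have $2^n \leq d \leq 4^{n-2}$, and $\Gamma_n$ acts through~$\pi$.

{\rm (c)} We have $d > 4^{n-2}$.

\noindent
In particular, if $G$ is $\SAut(F_n)$ or $\SOut(F_n)$, then $P(G) = 2^n-1$ and
$R_0(G) = 2^n-2$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{Unitary} to the deleted permutation module. This gives (b)
or~(c), unless $d = 2^n-1$ and the action factors through $\SL_n(2)$. In that
case a point stabilizer in $\SL_n(2)$ has odd index. It thus contains a Sylow
$2$-subgroup, which is a Borel subgroup, and so it is parabolic. The only
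parabolic subgroups of index $2^n-1$ are the stabilizers of non-zero vectors and
of hyperplanes.

The last assertion follows, because $\SOut(F_n)$ is a quotient of~$\Gamma_n$ and
has $\SL_n(2)$ as a quotient.
\end{proof}

\begin{rem} \label{SmallRank}
For $n = 4$, the proof of Theorem~\ref{Unitary} shows that every unitary
representation of degree at most~$14$ factors through $\SL_4(2) \cong A_8$. Thus
$R_0(\Gamma_4) = 7$ and $P(\Gamma_4) = 8$. The latter value and
$P(\Gamma_3) = 7$ are already in~\cite{BKP}. So the least index is now known for
all $n \geq 3$.
\end{rem}

\begin{rem} \label{NextActions}
Let $n \geq 5$.

(a) Reducing $\pi$ modulo~$2$ gives a transitive action on the affine
space~$\F_2^n$. Hence $2^n$ is the least degree of an action of~$\Gamma_n$ which
does not factor through $\SL_n(\Z)$.

(b) The inner automorphism $x \mapsto x_j^{-1} x x_j$ equals
$\prod_{i \neq j} K_{ij}$, and $\pi$ maps it to $(-(n-1)e_j,1)$. So every action
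of $\SOut(F_n)$ on at most $4^{n-2}$ points factors through
$(\Z/(n-1)\Z)^n \rtimes \SL_n(\Z)$.

(c) There are $(2^n-1)(3^n-3)/6$ normal subgroups of~$F_n$ with quotient~$S_3$.
The element $M_{123}$ moves the kernel of any epimorphism which maps $x_2$
and~$x_3$ to distinct transpositions. Hence the bound $4^{n-2}$ in
Theorem~\ref{Actions} cannot be raised to~$6^{n-1}$.
\end{rem}

\section{Arbitrary complex representations} \label{Arbitrary}

We keep the notation of Section~\ref{Main}, but our modules need no longer be
unitary. We work under the following assumption.

\begin{hyp} \label{Hyp}
Let $m \geq 2$ and $n \geq 3m+1$, and let $V$ be a $\Gamma_n$-module with
$$\dim V < \binom{2m}{\lceil m/2 \rceil}.$$
Put $h := n-m$, $A := \{1, \ldots, h\}$ and $B := \{h+1, \ldots, n\}$.
\end{hyp}

Thus $h \geq 2m+1$ and $\dim V < 4^m < 2^h-1$. Write $H_A$ for the
abelianization of~$F_A$ tensored with~$\C$, and define $H_B$ likewise. For
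$N \leq \Gamma_n$, let $J(N)$ denote the image in $\End(V)$ of the augmentation
ideal of~$\C N$.

We use two further published results. The abelianization of $\IA_A$, tensored
with~$\C$, is the $\Gamma_A$-module $H_A^* \otimes \Lambda^2 H_A$; see~\cite{Ka},
the result being due independently to Cohen and Pakianathan and to Farb. Every
representation of $\SL_n(\Z)$, $n \geq 3$, is the product of a rational
representation of $\SL_n(\C)$ and a representation with finite image which
commutes with it; see~\cite{St}. We also use freely that $\SL_k(\Z)$ is Zariski
dense in $\SL_k(\C)$ for $k \geq 2$.

\begin{lem} \label{Rows}
Assume {\rm Hypothesis~\ref{Hyp}}. For $j \in B$, the group $\rho_j(F_A)$ acts
unipotently on~$V$. In particular, all transvections are unipotent on~$V$.
\end{lem}
\begin{proof}
By Lemma~\ref{Tensor}, the composition factors are linear. Their characters are
homomorphisms $\Z^h \to \C^\times$, which are permuted by~$\Gamma_A$ in view
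of~\eqref{Conj}. As $\dim V < 2^h-1$, they are trivial by Lemma~\ref{Orbits}.
\end{proof}

\begin{lem} \label{Length}
Assume {\rm Hypothesis~\ref{Hyp}}. Let $N$ be $\IA_A$ or one of the groups
$\rho_j(F_A)$ with $j \in B$. If $N$ acts unipotently on~$V$, then $J(N)^m = 0$.
\end{lem}
\begin{proof}
Put $J := J(N)$ and $V_i := J^iV/J^{i+1}V$, and suppose that $J^m \neq 0$. As $J$
is nilpotent, $V_0, \ldots, V_m$ are non-zero. Let $M$ be the abelianization
of~$N$ tensored with~$\C$, so that $M$ is $H_A^* \otimes \Lambda^2 H_A$ or~$H_A$.
The rule $g \otimes v \mapsto (g-1)v$ defines surjective homomorphisms of
$\Gamma_A$-modules
\begin{equation} \label{Graded}
M \otimes V_i \to V_{i+1}.
\end{equation}

The Zariski closure of the image of~$\Gamma_A$ in
$\prod_{i=0}^m \GL(V_i) \times \SL_h(\C)$ projects onto $\SL_h(\C)$. This
projection has a section, by Levi's theorem and because $\SL_h(\C)$ is simply
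connected. The section turns the $V_i$ into rational $\SL_h(\C)$-modules, and
the maps~\eqref{Graded} with $i < m$ are equivariant.

Let $\zeta$ be a primitive $h$-th root of unity, and let $z \in \SL_h(\C)$ be the
scalar matrix with entry~$\zeta$. In both cases $z$ acts on~$M$ as multiplication
by~$\zeta$. So if $z$ has the eigenvalue $\zeta^t$ on $V_{i+1}$, it has the
eigenvalue $\zeta^{t-1}$ on~$V_i$. It therefore has at least $m+1$ distinct
eigenvalues on $V_0 \oplus \cdots \oplus V_m$. There are at most $m$ integers of
absolute value less than $\lceil m/2 \rceil$. Hence one of these eigenvalues is
$\zeta^r$ with $\lceil m/2 \rceil \leq r \leq h - \lceil m/2 \rceil$.

An irreducible rational module on which $z$ acts as $\zeta^r$ has the minuscule
weight $\omega_r$ among its weights. The orbit of $\omega_r$ under the Weyl group
has length $\binom{h}{r}$. So
$\dim V \geq \binom{h}{r} \geq \binom{2m}{\lceil m/2 \rceil}$, a contradiction.
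\end{proof}

\begin{lem} \label{Local}
Assume {\rm Hypothesis~\ref{Hyp}}. Then $\IA_A$ acts unipotently on~$V$.
\end{lem}
\begin{proof}
Let $\mathbf{H}$ be the Zariski closure of the image of~$\Gamma_A$ in
$\GL(V) \times \SL_h(\C)$. By Lemma~\ref{Rows}, this image is generated by
unipotent elements, so $\mathbf{H}$ is connected. A Levi subgroup
of~$\mathbf{H}$ projects onto the simply connected group $\SL_h(\C)$. It is thus
a direct product $\mathbf{S} \times \mathbf{N}$, where $\mathbf{S}$ projects
isomorphically onto $\SL_h(\C)$ and the reductive group $\mathbf{N}$ projects
trivially. We view $\mathbf{N}$ as a subgroup of $\GL(V)$. It suffices to show
that $\mathbf{N} = 1$, for then $\IA_A$ maps into the unipotent radical
of~$\mathbf{H}$. In what follows, elements of~$\Gamma_n$ stand for their images
in $\GL(V)$.

Fix $a \in B$. The group $\mathbf{H}$ acts by conjugation on the nilpotent
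algebra $J := J(\rho_a(F_A))$. Each $J^i/J^{i+1}$ is a quotient of the
$\Gamma_A$-module $H_A^{\otimes i}$, so $\mathbf{H}$ acts on it through
$\SL_h(\C)$. Hence $\mathbf{N}$ acts unipotently on~$J$. Being reductive, it acts
trivially. Thus $\mathbf{N}$ commutes with $\rho_a(F_A)$. It also commutes
with~$\Gamma_B$, since $\Gamma_A$ does.

Let $\varphi \in \mathbf{N}$, and define a linear form on $\End(V)$ by
$$f(X) := \tr\bigl( \varphi X (\rho_1(x_2) - 1) \bigr).$$
This form is invariant under conjugation by~$\Gamma_B$. We determine its
restriction to $I := J(\rho_1(F_B))$. As $m \leq h$, a signed permutation
in~$\Gamma_n$ conjugates $\rho_1(F_B)$ into $\rho_a(F_A)$. So $I^m = 0$, by
Lemmas~\ref{Rows} and~\ref{Length}. Every composition factor of the
$\Gamma_B$-module~$I$ therefore occurs in some $H_B^{\otimes i}$ with
$1 \leq i \leq m-1$. The centre of $\SL_m(\C)$ acts on $H_B^{\otimes i}$ by a
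non-trivial character, so none of these factors is trivial. It follows that $f$
vanishes on~$I$. In particular,
$$f(1) = f(\rho_1(x_a)) = \tr\bigl(\varphi \rho_1(x_a x_2)\bigr) -
\tr\bigl(\varphi \rho_1(x_a)\bigr).$$
By~\eqref{Conj} we have
$\rho_1(x_a x_2) = \rho_a(x_2) \rho_1(x_a) \rho_a(x_2)^{-1}$, and $\varphi$
commutes with $\rho_a(x_2)$. So the right hand side is zero, and we have shown
that
\begin{equation} \label{Trace}
\tr\bigl(\varphi \rho_1(x_2)\bigr) = \tr(\varphi)
\quad \text{for all } \varphi \in \mathbf{N}.
\end{equation}

Modulo the unipotent radical of~$\mathbf{H}$, the transvection $\rho_1(x_2)$
equals $us$ with unipotent elements $u \in \mathbf{N}$ and $s \in \mathbf{S}$.
The unipotent radical acts trivially on the composition factors of~$V$, so it
does not affect traces. Since $s$ is unipotent and commutes with $\varphi u$,
the left hand side of~\eqref{Trace} equals
$\tr(\varphi u s) = \tr(\varphi u)$. Thus $u-1$ is orthogonal to~$\mathbf{N}$
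under the trace form. The linear span of~$\mathbf{N}$ in $\End(V)$ is a
semisimple algebra, on which this form is non-degenerate. Hence $u = 1$.

The conjugates of $\rho_1(x_2)$ generate~$\Gamma_A$. So the homomorphism
$\Gamma_A \to \mathbf{H} \to \mathbf{N}$ is trivial. Its image is dense, and
therefore $\mathbf{N} = 1$.
\end{proof}

\begin{thm} \label{Linear}
Let $m \geq 2$ and $n \geq 3m+1$, and let $V$ be a $\Gamma_n$-module of dimension
less than $\binom{2m}{\lceil m/2 \rceil}$. Then the following hold.

{\rm (a)} The group $\IA_n$ acts unipotently on~$V$, and its image in $\GL(V)$ is
nilpotent of class less than~$m$.

{\rm (b)} Every composition factor of~$V$ is obtained from an irreducible
rational $\SL_n(\C)$-module via $\Gamma_n \to \SL_n(\Z)$.
\end{thm}
\begin{proof}
Adopt the notation of Hypothesis~\ref{Hyp}. By Lemmas~\ref{Local}
and~\ref{Length}, we have $J(\IA_A)^m = 0$. So $\IA_A$ acts unipotently, and all
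commutators of weight~$m$ in this group act trivially on~$V$. By conjugation, the
same holds for $\IA_{A'}$ whenever $|A'| \leq h$.

The $m$-th term of the lower central series of $\IA_n$ is the normal closure of
the left-normed commutators $g = [g_1, \ldots, g_m]$ in the generators $K_{ij}$
and~$M_{ijk}$. Each $g_t$ lies in some $\IA_{A_t}$ with $|A_t| \leq 3$. If, for
some $t > 1$, the set $A_t$ is disjoint from $A_1 \cup \cdots \cup A_{t-1}$, then
$g = 1$. Otherwise $A' := A_1 \cup \cdots \cup A_m$ has at most $2m+1 \leq h$
elements, and $g$ is a commutator of weight~$m$ in $\IA_{A'}$. In both cases $g$
acts trivially. So the image of $\IA_n$ is nilpotent of class less than~$m$.

This image is generated by unipotent elements. Its Zariski closure is thus a
connected nilpotent group, and in such a group the unipotent elements form a
subgroup. This proves~(a).

As $\IA_n$ is normal in~$\Gamma_n$, it acts trivially on every composition
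factor~$W$ of~$V$. Write the representation of $\SL_n(\Z)$ on~$W$ as the product
of a rational representation and a commuting representation $\sigma$ with finite
image. An elementary matrix is unipotent in the rational representation, and it
is unipotent on~$W$ by Lemma~\ref{Rows}. Its image under~$\sigma$ is therefore
unipotent and of finite order, hence trivial. As the elementary matrices generate
$\SL_n(\Z)$, the representation $\sigma$ is trivial. This proves~(b).
\end{proof}

\begin{rem} \label{Growth}
Take $m = \lfloor (n-1)/3 \rfloor$. By Stirling's formula, the $m$-th root of
$\binom{2m}{\lceil m/2 \rceil}$ tends to $16/3^{3/2}$, which is larger than
$1.45^3$. So, for large~$n$, Theorem~\ref{Linear} covers all modules of
dimension at most $1.45^n$. On the other hand, the module of
Theorem~\ref{Unitary}(a) is irreducible and not rational. The least degree of an
irreducible representation of~$\Gamma_n$ which does not come from $\SL_n(\C)$
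thus lies between $1.45^n$ and $2^n-2$ for large~$n$. Theorem~\ref{Unitary} shows
that the upper value is the correct one for unitary representations. We have not
determined the exact value in general.
\end{rem}

\begin{rem} \label{NonSplit}
In Theorem~\ref{Linear} one cannot conclude that $\IA_n$ acts trivially on~$V$
itself. Indeed, the composition of $\pi$ with the standard embedding of
$\Z^n \rtimes \SL_n(\Z)$ into $\SL_{n+1}(\C)$ is non-trivial on~$\IA_n$.
\end{rem}

\end{document}
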